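\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{ex}[subsection]{Example}
\newtheorem{question}[subsection]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\bb}{\mathbf{b}}
\DeclareMathOperator{\Bour}{Bour}

\begin{document}

\title[Resolutions in the hierarchy of plane curves]{Which resolutions occur in the hierarchy of plane curves?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a reduced complex plane curve of degree $d$, with exponents $d_1\le d_2\le\cdots$ and type $t=d_1+d_2+1-d$. For every $t$, we determine all possible graded Betti numbers of the Jacobian algebra of $C$ in the range $t<d_1\le d/(t+1)$. We also give, for every value of $d_1$, the complete list of graded Betti numbers of Bourbaki ideals. For line arrangements we obtain the complete list when $d_3-d_1\ge\lfloor t^2/4\rfloor-2$. This covers all arrangements of type at most three. We also settle the case of $3$-syzygy arrangements of any type.
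\end{abstract}

\maketitle

\section{Introduction}

Let $C:f=0$ be a reduced curve of degree $d\ge3$ in $\PP^2$, where $f\in S=\C[x,y,z]$. Its Jacobian syzygies form the graded module
$$D_0(f)=\{(a,b,c)\in S^3 : af_x+bf_y+cf_z=0\},$$
whose graded Betti numbers are equivalent to those of the Jacobian algebra $S/(f_x,f_y,f_z)$. If $C$ is not free, there is a minimal resolution
\begin{equation}\label{res}
0\to\bigoplus_{j=1}^{m-2}S(-e_j)\to\bigoplus_{i=1}^{m}S(-d_i)\to D_0(f)\to0,
\end{equation}
where
\begin{equation}\label{order}
m\ge3,\qquad 1\le d_1\le\dots\le d_m,\qquad e_1\le\dots\le e_{m-2}.
\end{equation}
We call any list of integers $\bb=(d;d_1,\dots,d_m;e_1,\dots,e_{m-2})$ satisfying $d\ge 3$ and \eqref{order} a \emph{Betti datum}. The curve $C$ \emph{realizes} $\bb$ if \eqref{res} is its minimal resolution.

Abe, Dimca and Pokora \cite{ADP} ordered plane curves by their \emph{type}
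$$t=d_1+d_2+1-d.$$
Types $0$ and $1$ consist of the free and the plus-one generated curves. The shape of \eqref{res} was described for $t=2$ in \cite{ADP}, together with several families of examples, and type $3$ was studied in \cite{DS3}. The basic classification problem for this hierarchy is to decide which Betti data of each type actually occur. For free and nearly free curves this was done in \cite{DSexp}. Relations between Betti data and Tjurina numbers are given in \cite{DSBetti}, and the possible values of one number derived from $\bb$, the Bourbaki degree, are studied in \cite{JNS,JMNR}. Here we treat the whole datum, for all types at once.

\begin{definition}
A Betti datum is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] The integers $\varepsilon_j=e_j-d_{j+2}$ are positive and their sum is $t$.
\item[(A2)] $d_3\le d-1$.
\item[(A3)] $d_{j+3}\le\max\{d-1,\,e_j-1\}$ for $1\le j\le m-3$.
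\end{enumerate}
\end{definition}

Every non-free reduced curve satisfies (A1), by \cite[Lemma 1.1 and Formula (13)]{HS}, and (A2), by \cite[Theorem 2.4]{3syz}. Condition (A3) comes from a standard determinantal argument, which applies to any three forms without a common factor.

\begin{prop}\label{propN}
The Betti datum of a non-free reduced plane curve is admissible.
\end{prop}

An admissible datum has $t\le d_1$, with equality exactly when $d_2=d-1$. Our first main result shows that, in a large range, there are no further restrictions.

\begin{thm}\label{thmC}
An admissible Betti datum is realized by a reduced plane curve in each of the following cases.
\begin{enumerate}
\item $t<d_1$ and $d\ge(t+1)d_1$.
\item $t=d_1$ and $d=N(d_1+1)$ for an integer $N\ge d_1^2$.
\end{enumerate}
In particular, a datum with $d_2\le d-2$ and $d\ge d_1^2$ is realized if and only if it is admissible.
\end{thm}

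This has a consequence that needs no hypothesis on $d$. Put $r=d_1$ and $s=m-2$. A nonzero syzygy of degree $r$ gives an exact sequence
\begin{equation}\label{bour}
0\to S(-r)\to D_0(f)\to I(r+1-d)\to0,
\end{equation}
where $I$ is the associated Bourbaki ideal. Its degree is
\begin{equation}\label{tau}
\Bour(C)=(d-1)^2-r(d-1-r)-\tau(C),
\end{equation}
with $\tau(C)$ the total Tjurina number, see \cite[Theorem 2.1]{JNS}. Removing the first generator from \eqref{res} gives the minimal resolution
\begin{equation}\label{resI}
0\to\bigoplus_{j=1}^{s}S(-b_j)\to\bigoplus_{i=0}^{s}S(-a_i)\to I\to0,
\end{equation}
where
\begin{equation}\label{ab}
a_i=d_{i+2}+r+1-d,\qquad b_j=e_j+r+1-d.
\end{equation}
Note that $a_0=t$.

\begin{cor}\label{corB}
Let $r,s\ge1$, and let $a_0\le\dots\le a_s$ and $b_1\le\dots\le b_s$ be integers. There is a reduced curve with $d_1=r$ whose Bourbaki ideal has the minimal resolution \eqref{resI} if and only if
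$$\sum a_i=\sum b_j,\qquad b_j>a_j\ \ (1\le j\le s),$$
$$a_1\le r,\qquad a_{j+1}\le\max\{r,\,b_j-1\}\ \ (1\le j<s).$$
\end{cor}

\begin{cor}\label{corD}
A curve of type $t$ with $m\ge4$ satisfies $d_m\le d+t+1-m$. Equality occurs for every pair $(t,m)$ with $4\le m\le t+2$.
\end{cor}

Curves with the same topology may have different Betti data, see for instance \cite{AAS}, and \cite{DP} for related examples. Our construction shows how far this can go.

\begin{thm}\label{thmT}
Fix $r\ge2$, $d\ge r^2$ and $\tau$. Consider the Betti data of all non-free reduced curves of degree $d$ with $d_1=r$, $d_2\le d-2$ and total Tjurina number $\tau$. All these data are realized inside one connected equisingular family, hence by curves with the same embedded topological type.
\end{thm}

For example, let $k\ge2$ and $r=\binom{k+1}{2}$. The resolutions of $r$ collinear points and of $r$ general points both satisfy the conditions of Corollary \ref{corB}. So a single family contains curves of type $1$ and curves of type $k$.

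We turn to line arrangements. For a non-free arrangement, $D_0(f)$ has Castelnuovo--Mumford regularity at most $d-2$, by \cite[Corollary 3.5]{Sch}. Thus $e_{m-2}\le d-1$. Together with (A1), this inequality implies (A2) and (A3). Our second main result is a converse, in which $d_1$ need not be small compared with $d$.

\begin{thm}\label{thmL}
Let $\bb$ be a Betti datum satisfying {\rm(A1)} and $e_{m-2}\le d-1$. Assume that $m=3$, or that
$$d_3-d_1\ge\lfloor t^2/4\rfloor-2.$$
Then $\bb$ is realized by an arrangement of $d$ lines defined over $\Q$.
\end{thm}

The displayed inequality is automatic for $t\le3$, which gives the following.

\begin{cor}\label{corL}
A Betti datum with $t\le3$, or with $m=3$, is realized by a complex line arrangement if and only if it satisfies {\rm(A1)} and $e_{m-2}\le d-1$.
\end{cor}

In the terminology of \cite{ADP}, the exponents of line arrangements of type $2A$ are therefore exactly the triples $d_1\le d_2\le d_3\le d-3$ with $d_1+d_2=d+1$. Those of type $2B$ are exactly the quadruples $d_1\le\dots\le d_4\le d-2$ with $d_1+d_2=d+1$.

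We also answer the question on conic-line arrangements raised in the Introduction of \cite{ADP}.

\begin{prop}\label{propQ}
An arrangement of lines and smooth conics of degree $d\ge3$ has type $t\ge d-2$ if and only if it consists of a conic and a line, or of two conics, meeting transversally.
\end{prop}

Our classification is not complete outside the stated ranges, and it says nothing about Terao's conjecture on the combinatorial nature of type $0$. We leave the following open.

\begin{question}
Is every admissible Betti datum realized by a reduced plane curve?
\end{question}

Section 2 reduces our problem to constructing finite sets with a prescribed resolution. In Section 3 we find curves whose points of contact with the tangents through one point form a grid, with a different tangent at each point. Adding tangents then removes points from the grid one at a time. Line arrangements are treated in Section 4, and Proposition \ref{propQ} is proved in Section 5.

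\section{Some preliminaries}

We write $D(f)$ for the module of derivations of $S$ preserving the ideal $(f)$, and $\theta_E$ for the Euler derivation. Thus $D_0(f)\cong D(f)/S\theta_E$. Given an admissible datum $\bb$, we define $r$, $s$, $a_i$ and $b_j$ as in \eqref{ab}.

\begin{lem}\label{lemH}
Let $\bb$ be admissible and let $C:f=0$ be reduced of degree $d$. Suppose there is an exact sequence \eqref{bour} in which $I$ has the minimal resolution \eqref{resI}. Then $C$ realizes $\bb$.
\end{lem}

\begin{proof}
The horseshoe lemma gives a resolution of the form \eqref{res}. Its only new entries are maps $S(-e_j)\to S(-d_1)$. These have positive degree, so the resolution is minimal.
\end{proof}

\subsection{Adding a pencil of lines}
Let $O=(0:1:0)$, and call the lines through $O$ \emph{vertical}. Let $R\in S$ be a reduced form of degree $r\ge2$ with $R(O)\ne0$. Let $g\in\C[x,z]$ be a reduced form of degree $n\ge1$. Set
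$$\eta=g_z\partial_x-g_x\partial_z,\qquad I=(R,R_y):\eta(R).$$
The forms $R$ and $R_y$ are coprime, so they define a finite scheme $W$. The ideal $I$ is saturated and defines a subscheme $Z\subset W$.

For line arrangements, the sequence in the next lemma is due to Faenzi and Vall\`es \cite{FV}. The addition of lines to a curve was used to construct free curves in \cite{DIPS}.

\begin{lem}\label{lemP}
For $f=gR$ and $d=n+r$, there is an exact sequence \eqref{bour} with this ideal $I$. Moreover, the following hold for $p\in W$.
\begin{enumerate}
\item If $z(p)\ne0$, then locally at $p$ one has $I=(R,R_y):gR_x$.
\item If $W$ is reduced at $p$, then $p\in Z$ if and only if $g(p)\ne0$.
\item Let $R$ be a product of linear forms. If $g(p)=0$, then $p\notin Z$. If $g(p)\ne0$ and $p$ is a double point of $R=0$, then $p$ is a reduced point of $Z$.
\end{enumerate}
\end{lem}

\begin{proof}
By Saito's criterion, $\theta_E,\partial_y,\eta$ is a basis of $D(g)$. Since $D(f)=D(g)\cap D(R)$, we get
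$$D_0(f)\cong\{h\eta+b\,\partial_y : h\,\eta(R)+bR_y\in(R)\}.$$
The projection to $h$ has image $I(1-n)$, and its kernel is generated by $R\partial_y$. This is \eqref{bour}.

Euler's relations for $R$ and $g$ give $z\,\eta(R)\equiv n\,gR_x$ modulo $(R,R_y)$, which proves (1). A linear change of $x,z$ only rescales $\eta$, so for (2) and (3) we may assume that $p$ lies in the chart $z=1$. If $W$ is reduced at $p$, then $R_x(p)\ne0$, and (2) follows.

For (3), put $u=x-x(p)$ and $v=y-y(p)$. Locally $R$ is a unit times a homogeneous polynomial in $u,v$. Hence $uR_x\in(R,R_y)$, and $p\notin Z$ when $g(p)=0$. At a double point, after a substitution $v\mapsto v+cu$, this polynomial is $v^2-c'u^2$ with $c'\ne0$. If $g(p)\neq 0$, then locally $I=(v,u^2):u=(u,v)$.
\end{proof}

\subsection{Subsets of a grid}
A \emph{$k\times l$ grid} is a set of $kl$ distinct points cut out on $k$ lines, the rows, by $l$ other lines, the columns. The next lemma uses the classical bidiagonal Hilbert--Burch matrices that go back to Gaeta. Its point is that admissibility controls the size of the grid.

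\begin{lem}\label{lemG}
If $\bb$ is admissible, then every $t\times r$ grid has a non-empty subset $Z$ whose ideal has the minimal resolution \eqref{resI}.
\end{lem}

\begin{proof}
Let $p$ be the largest index with $a_p\le r$. By (A2) we have $p\ge1$. Move $a_p$ to the end of the list, and write
$$(\alpha_0,\dots,\alpha_s)=(a_0,\dots,a_{p-1},a_{p+1},\dots,a_s,a_p).$$
For $1\le j\le s$ we have $\alpha_{j-1}\le a_j<b_j$. We also have $\alpha_j<b_j$. Indeed, $\alpha_j\le a_j$ unless $p\le j<s$, and in that case $\alpha_j=a_{j+1}>r$, so (A3) applies. Thus
$$u_j=b_j-\alpha_j,\qquad v_j=b_j-\alpha_{j-1}$$
are positive. By (A1), $\sum u_j=t$ and $\sum v_j=\alpha_s\le r$.

Choose disjoint sets of $u_1,\dots,u_s$ rows, with equations $U_1,\dots,U_s$. Choose disjoint sets of $v_1,\dots,v_s$ columns, with equations $V_1,\dots,V_s$. The forms
$$F_i=V_1\cdots V_i\,U_{i+1}\cdots U_s\qquad(0\le i\le s)$$
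have degrees $\alpha_i$. Up to sign, they are the maximal minors of the matrix of the relations $V_jF_{j-1}-U_jF_j=0$, which have degrees $b_j$. The forms $F_0,F_s$ define a reduced subset of the grid. By the Hilbert--Burch theorem, $(F_0,\dots,F_s)$ is a saturated ideal of codimension two with the minimal resolution \eqref{resI}. It contains $F_0$ and $F_s$, so it is the ideal of a non-empty subset of the grid.
\end{proof}

\section{The proofs of Proposition \ref{propN}, of Theorems \ref{thmC} and \ref{thmT}, and of Corollaries \ref{corB} and \ref{corD}}

\subsection{Proof of Proposition \ref{propN}}
Only (A3) needs a proof. Suppose that $d_{j+3}\ge d$ and $d_{j+3}\ge e_j$. Let $M$ be the quotient of $D_0(f)$ by its first $j+2$ generators. The Koszul syzygies have degree $d-1$, so they vanish in $M$. They generate $D_0(f)$ locally at every point where some partial derivative of $f$ is nonzero. Hence $M$ has finite support in $\PP^2$.

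By minimality, the first $j$ relations in \eqref{res} do not involve the last $m-j-2$ generators. So $M$ is presented by a square matrix of size $m-j-2\ge1$, with entries in $(x,y,z)$. Its determinant is zero or a non-constant form. The support of $M$ thus contains a curve, a contradiction. \qed

\medskip

The next lemma provides the curves with a grid of contact points.

\begin{lem}\label{lemR}
Let $1\le k<r$ and $q=r-k$. There exist $P\in\C[y]$ of degree $r$, $\kappa\in\C^*$ and $c\in\C$ with the following properties.
\begin{enumerate}
\item $P$ vanishes at $0$ to order exactly $q$, and $P'$ has $k$ simple nonzero roots $\beta_1,\dots,\beta_k$.
\item $P(\beta_j)=\kappa(\beta_j+c)^r$ for all $j$.
\item The values $P(\beta_j)$ are nonzero and pairwise distinct.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P_0=y^r/r-y^q/q$ and $\kappa_0=-k/(rq)$. Then $P_0'=y^{q-1}(y^k-1)$, and $P_0(\omega)=\kappa_0\omega^r$ whenever $\omega^k=1$. If $k$ and $r$ are coprime, we may take $(P,\kappa,c)=(P_0,\kappa_0,0)$. So we may assume $k\ge2$, and we deform this solution to separate the critical values.

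Let $P=P_0+y^qU$, where $U$ is a polynomial near $0$ with $U(0)=0$ and $\deg U<k$. Property (1) persists. Let $\beta_\omega$ be the root of $P'$ near $\omega$, and put $w_\omega=P(\beta_\omega)$. Since $P_0''(\omega)=k\omega^{q-2}$, the first variations at $U=0$ are
\begin{equation}\label{var}
\frac{\dot\beta_\omega}{\beta_\omega}=-\frac{q\dot U(\omega)+\omega\dot U'(\omega)}{k},
\qquad
\frac{\dot w_\omega}{w_\omega}=-\frac{rq}{k}\,\dot U(\omega).
\end{equation}
Property (2) consists of the $k$ equations $w_\omega\kappa^{-1}(\beta_\omega+c)^{-r}=1$. At $(U,\kappa,c)=(0,\kappa_0,0)$ their linearization is
$$\frac rk\,\omega\dot U'(\omega)-\frac{\dot\kappa}{\kappa_0}=r\,\dot c\,\omega^{k-1}\qquad(\omega^k=1).$$
The left side defines an isomorphism from the space of pairs $(\dot U,\dot\kappa)$ to $\C^k$, by the Vandermonde determinant. The implicit function theorem therefore gives a solution $(U(c),\kappa(c))$ for small $c$. For $\dot c=1$ it has $\dot U=\frac{k}{k-1}y^{k-1}$.

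By \eqref{var}, the logarithmic derivatives of the functions $w_\omega(c)$ at $c=0$ are pairwise distinct. So the ratios $w_\omega/w_{\omega'}$ with $\omega\ne\omega'$ are non-constant, and (3) holds for small $c\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC} (1)}\label{ssC}
Take $1\le k<r$ and $P,\kappa,c$ as in Lemma \ref{lemR}. Let $R$ be the homogenization of
$$P(y)-\kappa x^r.$$
This form is reduced, $R(O)\ne0$, and $W$ has no point on $z=0$.

Apart from the origin, $W$ consists of the reduced points given by $y=\beta_j$ and $\kappa x^r=P(\beta_j)$. By Lemma \ref{lemR} (2), they form a $k\times r$ grid $\Gamma$, with rows and columns
$$y=\beta_j,\qquad x=\zeta(y+c)\quad(\zeta^r=1).$$
By Lemma \ref{lemR} (3), the points of $\Gamma$ have distinct nonzero abscissae.

At the origin, $P$ lies in the local ideal generated by $R_y=P'$. Hence $xR_x=r(R-P)$ lies locally in $(R,R_y)$. By Lemma \ref{lemP} (1), the origin is not a zero of $I$ when $x$ divides $g$.

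Now take $k=t$, and choose $Z\subset\Gamma$ by Lemma \ref{lemG}. We have
$$n=d-r\ge tr\ge1+|\Gamma\setminus Z|.$$
So there is a set of $n$ vertical lines, with equation $g$, which includes $x=0$, covers $\Gamma\setminus Z$ and avoids $Z$. By Lemma \ref{lemP}, the ideal $I$ is the ideal of $Z$. By Lemma \ref{lemH}, the curve $gR=0$ realizes $\bb$. \qed

\begin{ex}
Take the quartic $x^4+y^4-4yz^3=0$ and twelve lines through $O$, exactly one of which is tangent to it. Then $Z$ is a $3\times4$ grid minus one point. The union has Betti datum $(16;4,14,15,16;17,17)$ and type $3$.
\end{ex}

\subsection{Proof of Theorem \ref{thmC} (2)}
Here we use members of a pencil of curves and its canonical derivation, following Vall\`es \cite{V}. Let $\phi(x)=x^{r+1}-(r+1)x$, and let $G$ be the homogenization of $\phi(x)+\gamma\phi(y)$ for a general $\gamma\in\C$. The affine critical points of $G$ are non-degenerate and form the $r\times r$ grid $x^r=y^r=1$. The critical values $-r(x+\gamma y)$ are pairwise distinct.

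Choose $Z$ in this grid by Lemma \ref{lemG}. Since $N\ge r^2$, there are distinct $c_1,\dots,c_N$ such that the reduced curve
$$C: f=\prod_{i=1}^N(G-c_iz^{r+1})=0$$
contains exactly those grid points which are not in $Z$. Note that $N\ge2$, since $d\ge3$.

Let $\mathcal E=T_{\PP^2}(-\log C)(-1)$ be the rank two bundle associated with $D_0(f)$. It has $c_1=1-d$. The syzygy $\theta=G_y\partial_x-G_x\partial_y$ is a section of $\mathcal E(r)$. As a vector field, $\theta$ vanishes exactly at the grid points and at the $r+1$ points $G=z=0$. It has a nonzero linear part at each of them; at infinity, this is seen on its restriction to $z=0$.

Every such zero $p$ outside $Z$ is a singular point of $C$. All vector fields tangent to $C$ vanish at $p$, so those in $\mathfrak m_p\mathcal E_p$ have zero linear part. Hence $\theta$ does not vanish at $p$ as a section of $\mathcal E(r)$. Its zero scheme is therefore $Z$, and we get
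$$0\to\OO(-r)\to\mathcal E\to\mathcal I_Z(r+1-d)\to0.$$
Taking sections in all degrees gives \eqref{bour}, and Lemma \ref{lemH} applies.

The last assertion of the theorem follows from (1) and Proposition \ref{propN}, since $d_2\le d-2$ means $t+1\le d_1$. \qed

\subsection{Proof of Corollaries \ref{corB} and \ref{corD}}
Under \eqref{ab}, the conditions of Corollary \ref{corB} are exactly (A1)--(A3), so they are necessary. Conversely, let $d$ be a large multiple of $r+1$, and define $\bb$ by $d_1=r$ and \eqref{ab}. Then $\bb$ is admissible, and Theorem \ref{thmC} realizes it.

For Corollary \ref{corD}, condition (A3) gives
$$d_{j+3}\le\max\{d-1,d_{j+2}\}+\varepsilon_j-1.$$
Starting from (A2), we obtain
$$d_m\le d-1+\sum_{j=1}^{m-3}(\varepsilon_j-1)\le d+t+1-m.$$
For equality, take $d=(t+1)^2$, $(d_1,d_2,d_3)=(t+1,d-2,d-1)$, $d_i=d+t+1-m$ for $i\ge4$, and $e_j=d+t+2-m$ for all $j$. This datum is admissible, and Theorem \ref{thmC} (1) applies. \qed

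\subsection{Proof of Theorem \ref{thmT}}
Use the curve $R=0$ of subsection \ref{ssC} with $k=r-1$. Then $W=\Gamma$, so this curve is smooth and has $r(r-1)$ distinct tangents through $O$.

By \eqref{tau}, all the data under consideration have the same Bourbaki degree $\delta$, and they have $t\le r-1$. For each of them, Lemma \ref{lemG} gives a subset $Z\subset\Gamma$ with $\delta$ points. Put $l=r(r-1)-\delta$, and note that $l\le n=d-r$. By Lemmas \ref{lemP} and \ref{lemH}, the datum is realized by the union of $R=0$, the $l$ vertical tangents at the points of $\Gamma\setminus Z$, and $n-l$ transversal vertical lines.

Let $\Omega$ be the Zariski open set of points off $R=0$ which lie on $r(r-1)$ distinct tangents. These tangents are the points of a transversal line section of the irreducible dual curve. By the uniform position theorem \cite[Chapter III, \S1]{ACGH}, their monodromy group over $\Omega$ is the full symmetric group. So the choices of a point of $\Omega$, a set of $l$ tangents through it, and a set of $n-l$ transversal lines through it form a connected space.

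Each of the corresponding curves has $l$ tacnodes and $nr-2l$ nodes on $R=0$, and one ordinary $n$-fold point. The family is thus equisingular, and it contains all the curves constructed above. \qed

\section{The proof of Theorem \ref{thmL}}

We apply Lemma \ref{lemP} to a product $R$ of $r=d_1$ linear forms and to $n=d-r$ vertical lines. Put
$$h=r-t=d-1-d_2,\qquad \lambda_j=d-1-e_j,\qquad \sigma_j=\varepsilon_1+\dots+\varepsilon_j,$$
with $\sigma_0=0$. Then $h>\lambda_1\ge\dots\ge\lambda_s\ge0$. The integers
$$\rho_j=\lambda_j-\sigma_{j-1}$$
are strictly decreasing, and $\rho_1\ge0$. Let $p$ be the last index with $\rho_p\ge0$. We work in the chart $z=1$, and use the same symbol for a set of lines and its equation.

\medskip
\noindent{\bf Step 1. The non-vertical lines.}
For $1\le i\le h$, let $B_i$ be the line $y=\beta_i$, where
$$\beta_i=i+\sum_{l\le p,\ \rho_l<i}(\varepsilon_l-1).$$
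For $j\le p$, let $X_j$ consist of the $\varepsilon_j$ lines $x+y=\gamma$, where $\gamma$ is an integer and
$$\rho_j+\sum_{j<l\le p}(\varepsilon_l-1)\ \le\ \gamma\ \le\ \rho_j+\sum_{j\le l\le p}(\varepsilon_l-1).$$
These intervals are disjoint because the $\rho_j$ are strictly decreasing. If $i\le\rho_j$, the sum defining $\beta_i$ involves only indices $l>j$. If $i>\rho_j$, it involves all $l$ with $j\le l\le p$. Hence, for every line $x+y=\gamma$ of $X_j$,
\begin{equation}\label{thr}
\beta_i\le\gamma\iff i\le\rho_j.
\end{equation}
The largest value of $\gamma$ is $M=\lambda_1+\sigma_p-p$.

For $j>p$, let $X_j$ consist of $\varepsilon_j$ parallel non-vertical lines with a new rational slope and general rational intercepts. We can arrange that every affine intersection point on such a line is double, and that its abscissa differs from $0,\dots,M-1$ and from that of every other affine intersection point. Indeed, as one new intercept varies, the new abscissae are distinct non-constant affine functions of it.

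Set $R_j=B_1\cdots B_hX_1\cdots X_j$ and $R=R_s$. Then $\deg R=r$, and all affine singular points of $R=0$ are double.

\medskip
\noindent{\bf Step 2. The vertical lines.}
Take the line $z=0$, the $M$ lines $x=0,\dots,x=M-1$, and the vertical lines through the points of $X_j\cap B_i$ for $j>p$ and $i\le\lambda_j$. Their number is
$$n_0=1+M+\sum_{j>p}\varepsilon_j\lambda_j.$$
Write $\sigma=\sigma_p$. For $j>p$ we have $\lambda_j\le\lambda_{p+1}\le\sigma-1$. Also $n-1-\lambda_1=d_3-d_1+\varepsilon_1$. Therefore
\begin{equation}\label{count}
n-n_0\ge d_3-d_1+(\varepsilon_1+p-1)-(\sigma-1)(t-\sigma+1).
\end{equation}
If $m=3$, then $p=1$ and $\sigma=t=\varepsilon_1$, so the right side is positive. It is also positive if $\sigma=1$. In the remaining cases $\varepsilon_1+p\ge3$, and the right side is at least $d_3-d_1+2-\lfloor t^2/4\rfloor\ge0$.

So $n_0\le n$. Add $n-n_0$ rational vertical lines avoiding the singular points of $R=0$, and let $g$ be the equation of all $n$ vertical lines.

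Say that two lines of $R$ are \emph{joined} if they meet on $g=0$. Parallel lines are joined. The line $x+y=\gamma$ meets $B_i$ at the abscissa $\gamma-\beta_i\le M-1$. By \eqref{thr}, every line of $X_j$ is thus joined to the same set $N_j$ of lines of $R_{j-1}$, namely
$$N_j=\begin{cases}X_1\cup\dots\cup X_{j-1}\cup\{B_1,\dots,B_{\rho_j}\}&\text{if }j\le p,\\ \{B_1,\dots,B_{\lambda_j}\}&\text{if }j>p.\end{cases}$$
In both cases $|N_j|=\lambda_j$. Let $L_j$ be the first line $B_i$ not in $N_j$, which exists since $\lambda_j<h$. Any two lines of $N_j\cup\{L_j\}$ are joined; for $2\le j\le p$ this uses $\rho_j+1\le\rho_{j-1}$.

\medskip
\noindent{\bf Step 3. The resolution.}
Let $Z_j$ be the set of intersection points of non-joined pairs of lines of $R_j$, and let $I_j$ be its ideal. Then $I_0=S$, and $I_s=I$ by Lemma \ref{lemP} (3). We show that each $I_j$ is a basic double link of $I_{j-1}$, in the sense of Lazarsfeld and Rao.

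Put $F_j=R_{j-1}/N_j$. The set $Z_j$ is the disjoint union of $Z_{j-1}$ and the reduced complete intersection $X_j=F_j=0$. The form $X_j$ vanishes at no point of $Z_{j-1}$. Two non-joined lines cannot both belong to $N_j\cup\{L_j\}$, so
\begin{equation}\label{nonmin}
F_j/L_j\in I_{j-1}.
\end{equation}
Any $H\in I_j$ can be written $H=AX_j+A'F_j$, and then $A$ vanishes on $Z_{j-1}$. Hence $I_j=X_jI_{j-1}+(F_j)$. Since $X_j$ and $F_j$ are coprime, there is an exact sequence
$$0\to S(-\varepsilon_j-\deg F_j)\to I_{j-1}(-\varepsilon_j)\oplus S(-\deg F_j)\to I_j\to0.$$

By \eqref{nonmin}, $F_j\in(x,y,z)I_{j-1}$, so the mapping cone is minimal. Thus the minimal resolution of $I_j$ is that of $I_{j-1}$ shifted by $\varepsilon_j$, with one more generator in degree $\deg F_j=h+\sigma_{j-1}-\lambda_j$ and one more relation in degree $h+\sigma_j-\lambda_j$.

After all the shifts, the generator of $I_0$ has degree $t=a_0$. The generator and the relation introduced at stage $j$ have degrees
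$$r-\lambda_j-\varepsilon_j=a_j\qquad\text{and}\qquad r-\lambda_j=b_j.$$
So $I$ has the minimal resolution \eqref{resI}. By Lemmas \ref{lemP} and \ref{lemH}, the arrangement $gR=0$ realizes $\bb$. \qed

\begin{ex}
For the type $3$ datum $(10;6,6,6,6;7,8)$, the construction gives
$$xz(x-z)(x-2z)(y-2z)(y-3z)(y-4z)(x+y)(x+y-z)(x+y-3z)=0.$$
Here $Z$ has $7$ points. The arrangement has $3$ quadruple, $2$ triple and $21$ double points. Hence $\tau=56$, in agreement with \eqref{tau}.
\end{ex}

\section{The proof of Proposition \ref{propQ}}

The two transversal arrangements have type $d-2$, as noted in \cite{ADP}. Conversely, suppose $t\ge d-2$. Then $d_1+d_2\ge2d-3$, so (A2) gives $d_2=d-1$ and $d_1\ge d-2$. Consequently
\begin{equation}\label{one}
\dim D_0(f)_{d-2}\le1.
\end{equation}

We now use the well-known syzygies coming from the irreducible factors $f_1,\dots,f_c$ of $f$. Let $\omega=\sum w_i\,\mathrm df_i/f_i$, where $\sum w_i\deg f_i=0$. The $2$-form $\mathrm df\wedge\omega$ has polynomial coefficients of degree $d-2$, and they form a Jacobian syzygy. Its contraction with $\theta_E$ is $(\deg f)f\omega$, so it is nonzero if $\omega\ne0$. Thus $\dim D_0(f)_{d-2}\ge c-1$, and \eqref{one} gives $c\le2$.

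A conic with a tangent line is free, so it has type $0<d-2$. It remains to exclude two non-transversal conics, for which $\tau\ge5$. The Hilbert function of a finite scheme increases strictly until it reaches the length of the scheme. So the Jacobian algebra has dimension at least $5$ in degree $5$, and
$$\dim D_0(f)_2\ge3\dim S_2-\dim S_5+5=2.$$
This contradicts \eqref{one}. \qed

\end{document}
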